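# Confluent flows in a constant number of rounds

Claude

*Autonomous unpublished manuscript*

## Abstract

In a confluent flow, every vertex forwards everything it receives along a single arc. This models next-hop routing and transitive vote delegation in liquid democracy. With $k$ sinks, confluence can increase the optimal congestion by a factor of $\Theta(\log k)$. We prove that a constant number of confluent flows removes this loss in every directed network.

Demands that can be routed fractionally with congestion one can be routed confluently in ten rounds, each of congestion one. The previous bound was $O(\log k)$ rounds. Three confluent flows suffice for constant congestion. With $O(\varepsilon^{-2})$ confluent flows, the total load of every sink is at most $1+\varepsilon$ times the fractional optimum, plus twice the largest demand.

## 1. Introduction

### The problem

A *network* consists of a finite digraph $G=(V,E)$, a set $X\subseteq V$ of *sinks*, and demands $d:V\to\mathbb R_{\ge0}$. Sinks have no outgoing arcs, and every vertex has a path to a sink. Write $k=|X|$, $d_{\max}=\max_v d(v)$ and $d(U)=\sum_{v\in U}d(v)$.

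A *fractional flow* distributes each demand $d(v)$ over paths from $v$ to $X$. The load of a vertex is the total amount on paths containing it, including paths that start or end there. The *congestion* is the largest load. Let $\lambda$ be the minimum congestion of a fractional flow. Then
$$d_{\max}\le\lambda\qquad\text{and}\qquad d(V)\le\lambda k. \tag{1}$$

A *forest* chooses one outgoing arc at every non-sink, so that following the chosen arcs always leads to a sink. A *confluent flow* sends demands along a forest. Its largest load occurs at a sink.

An *$r$-routing* consists of a colouring of $V$ with $r$ colours and one forest for each colour. Each demand travels, unsplit, along the forest of its colour. It may pass through vertices of any colour. We write $\ell_c(x)$ for the total demand of colour $c$ that arrives at the sink $x$. The colours are also called *rounds*.

### Previous results

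Chen, Kleinberg, Lovász, Rajaraman, Sundaram and Vetta [2] proved that one confluent flow achieves congestion $(1+\ln k)\lambda$. They also gave networks where congestion $(1+\frac12+\dots+\frac1k)\lambda$ is necessary. Gölz, Kahng, Mackenzie and Procaccia [5] used the upper bound to limit the weight of super-voters in liquid democracy.

If $\lambda\le1$, one can split the demands in each tree of this flow into groups of size at most one. This gives $O(\log k)$ rounds of congestion one. To my knowledge no asymptotically better bound was known, and whether a constant number of rounds suffices has remained open since [2]. See [9, 10] for background. The closest results are the following.

- One confluent flow of congestion $\lambda$ can carry a third of the total demand [2]. The remaining demands may still have fractional congestion $\lambda$, so this does not iterate to a constant bound.
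- Five rounds suffice for *unsplittable* flows, in which paths that meet may separate again (Dinitz, Garg and Goemans [3]).
- If each vertex may divide its flow among $b\ge2$ arcs, congestion $(1+\frac1{b-1})\lambda$ is achievable (Donovan, Shepherd, Vetta and Wilfong [4]). Such a flow is divided afresh at every vertex, and the result gives no decomposition into boundedly many confluent flows.
- In $k$-connected networks, one confluent flow achieves $\lambda+d_{\max}$ [2]. Hajiaghayi, JafariRaviz, Kaviani and Mohammadkhani [7] recently gave a polynomial-time algorithm for this weighted Győri–Lovász theorem.

### New results

The following theorems hold for all networks.

**Theorem 1 (constantly many rounds).** *If $\lambda\le1$, there is a $10$-routing with $\ell_c(x)\le1$ for all $c$ and $x$. More generally, if $d_{\max}\le1$ and $\lambda\le L$ for a positive integer $L$, there is a $(12L-2)$-routing with $\ell_c(x)\le1$ for all $c$ and $x$.*

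Superimposing $r$ rounds of congestion one gives a fractional flow of congestion at most $r$. So at least $\lceil\lambda\rceil$ rounds are necessary. Theorem 1 therefore determines the optimal number of rounds, in every network with $d_{\max}\le 1$, up to a factor of 12.

**Theorem 2 (three forests).** *There is a $3$-routing with $\ell_c(x)\le6\lambda$ for all $c$ and $x$, in which at most two colours have positive load at each sink.*

**Theorem 3 (approaching the fractional optimum).** *For every prime power $q$, there is a $q^2$-routing in which every sink $x$ satisfies*
$$\sum_c\ell_c(x)\le\frac{(q+1)^2}{q(q-1)}\,\lambda+2d_{\max}.$$

For $q\ge5$, the coefficient of $\lambda$ is at most $1+4/q$.

These are existence theorems. I do not claim a polynomial-time algorithm for finding the routings.

### Consequence for liquid democracy

In the model of [5], vertices are agents with unit demand, arcs are approved delegations, and sinks are the agents who vote. Agents with no path to a voter are discarded. A forest is then exactly a *delegation graph*, and the best single delegation graph may give some voter weight $\Omega(\lambda\log k)$.

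Suppose instead that the platform publishes several delegation graphs and assigns each vote to one of them. Every vote still travels whole, by ordinary transitive delegation, to one identifiable representative. Theorems 2 and 3 give the following bounds on the maximum voting weight, with no assumption on the trust network:

- $12\lambda$, using three delegation graphs;
- $(1+\varepsilon)\lambda+2$, using $O(\varepsilon^{-2})$ delegation graphs, for $0<\varepsilon\le1$.

### Outline of the proof

We remove a region $R$ that contains some sinks and whose demand can be delivered to them with bounded load. The vertices with arcs into $R$ become new sinks, and we apply induction. The difficulty is that the load arriving from upstream can grow with every region it crosses.

To prevent this, we find several forests on the *same* region that carry its boundary to *disjoint* sets of sinks. Sending different colours along different forests breaks up the arriving load and frees colours for the region's own demand.

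Section 2 finds a region with one forest. It adapts the cascade argument of Győri [6], as presented in [1, 8]. Section 3 contains the main new step, which applies this to several copies of the network glued at the sinks. Section 4 sets up the induction, and Section 5 completes the three proofs.

## 2. Basins

In Sections 2 and 3, $X$ is a nonempty set of vertices with no outgoing arcs. We do not require every vertex to have a path to $X$.

For $R\subseteq V$, let $\partial R$ be the set of vertices outside $R$ that have an arc into $R$. It contains no sinks.

**Definition.** A *basin* is a pair $(R,F)$ with the following properties.

1. The set $S=R\cap X$ is nonempty.
2. $F$ assigns to every non-sink of $R\cup\partial R$ an outgoing arc with head in $R$, and following these arcs always leads to $S$.
3. For $x\in S$, let $F(x)$ be the set of vertices of $R\cup\partial R$ that lead to $x$, including $x$. Then $F(x)$ contains at most one vertex of $\partial R$.

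If $F(x)$ contains $z\in\partial R$, we say that $x$ is *occupied* by $z$ in $F$.

**Lemma 4.** *Let $w:V\to\mathbb R_{\ge0}$ satisfy $w(V)\le\theta|X|$. Then there is a basin $(R,F)$ with $w(F(x)\cap R)\le\theta$ for every $x\in R\cap X$.*

**Proof.** Call a vertex set *heavy* if its weight exceeds $\theta$. A *packing* is a family $(T_x)_{x\in X}$ of vertex-disjoint trees in the digraph, where $T_x$ is directed towards its root $x$. A tree may consist of its root alone, and the trees need not cover $V$.

Fix a largest set $K\subseteq X$ such that, in some packing, $T_x$ is heavy for all $x\in K$. Call such packings *admissible*. Since $w(V)\le\theta|X|$, we have $K\ne X$. By maximality, no tree $T_x$ with $x\notin K$ is heavy in an admissible packing.

For a non-root vertex $u$ of $T_x$, let $A(u)$ be the set of vertices of $T_x$ whose path to $x$ contains $u$. Let $B(u)=T_x\setminus A(u)$.

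A *cascade* is a sequence $u_1,\dots,u_t$ of vertices of the packing, with $t\ge0$, such that the sets
$$R_0=\bigcup_{x\notin K}T_x,\qquad R_i=R_{i-1}\cup B(u_i)$$
satisfy $u_i\in\partial R_{i-1}$ and $R_i\ne R_{i-1}$ for $1\le i\le t$. Each $R_i$ is closed under following tree arcs. Hence, for every non-root vertex $u$ of the packing,
$$u\notin R_i\quad\Longrightarrow\quad A(u)\cap R_i=\emptyset. \tag{2}$$

Choose an admissible packing and a cascade that maximize $(|R_0|,\dots,|R_t|)$ lexicographically. A proper extension of a sequence counts as larger. There are only finitely many choices.

*Claim. (a) Every vertex of $\partial R_t$ belongs to the packing. (b) None of $B(u_1),\dots,B(u_t)$ is heavy.*

If (a) fails at a vertex $u$, put $i=t$ and $A=\{u\}$. If (b) fails at $u=u_{i+1}$, put $A=A(u)$. In either case $A\cap R_i=\emptyset$, and there is an arc $uv$ with $v\in R_i$.

Make $uv$ the tree arc of $u$. Since $v\notin A$, the result is a packing. It is admissible, because a tree can lose vertices only in case (b), and then it keeps the heavy set $B(u)$.

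Let $j\le i$ be the least index with $v\in R_j$. None of $u_1,\dots,u_j$ lies in $A$. This is clear in case (a). In case (b), $u_h\in A(u)$ with $h\le j$ would give $B(u)\subseteq B(u_h)\subseteq R_i$, contrary to $R_{i+1}\ne R_i$.

Vertices outside $A$ keep their tree paths. A vertex of $A$ now travels inside $A$ to $u$ and then follows the path of $v$. Therefore each of the sets $R_0,B(u_1),\dots,B(u_j)$ gains $A$ if it contains $v$, and is otherwise unchanged.

It follows that $u_1,\dots,u_j$ is a cascade of the new packing, with sets $R_0,\dots,R_{j-1},R_j\cup A$. This contradicts lexicographic maximality and proves the claim.

Put $R=R_t$. It contains the nonempty set $X\setminus K$.

*Weights.* For $x\notin K$, the set $R\cap T_x=T_x$ is not heavy. Now let $x\in K\cap R$. If $u_h,u_i\in T_x$ with $h<i$, then $u_i\notin B(u_h)$, so $B(u_h)\subseteq B(u_i)$. Thus $R\cap T_x=B(u_i)$ for the last $u_i$ in $T_x$. This set is not heavy, by (b).

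*Boundary.* Let $u\in\partial R$. By (a), it lies in some $T_x$, and it is not the root. The cascade cannot be extended by $u$, so $B(u)\subseteq R$. Together with (2), this gives $T_x\setminus R=A(u)$. Hence $x\in R$, the tree arc of $u$ has its head in $R$, and $u$ is the only vertex of $\partial R$ in $T_x$.

The tree arcs leaving the vertices of $R\cup\partial R$ therefore form the required $F$. ∎

## 3. Several forests on one region

We first show that two basins with the same sinks can be merged.

**Lemma 5.** *Let $(R,F)$ and $(R',F')$ be basins with $R\cap X=R'\cap X=S$. Let $\Phi$ agree with $F$ on $R\cup\partial R$, and with $F'$ on the rest of $R'\cup\partial R'$. Then:*

1. *$(R\cup R',\Phi)$ is a basin.*
2. *Every sink occupied in $\Phi$ is occupied in $F$.*
3. *For every $x\in S$ there is $x'\in S$ with*
$$\Phi(x)\cap(R\cup R')\subseteq(F(x)\cap R)\cup(F'(x')\cap R').$$

**Proof.** The set $R\cup R'$ together with its boundary equals $R\cup\partial R\cup R'\cup\partial R'$. So $\Phi$ is defined on the correct vertices, and its arcs have heads in $R\cup R'$.

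A vertex of $R\cup\partial R$ follows $F$ to a sink. Any other vertex follows $F'$ until it first meets $R\cup\partial R$. This must happen, because its $F'$-path ends in $S\subseteq R$. The first vertex met lies in $\partial R$, since otherwise its predecessor would already lie in $R\cup\partial R$. It also lies in $R'$, being the head of an $F'$-arc. From there the path follows $F$. Thus all $\Phi$-paths end in $S$.

Fix $x\in S$. There are two cases.

If $F(x)$ contains no vertex of $\partial R\cap R'$, then $\Phi(x)=F(x)$. Its part in $R\cup R'$ is $F(x)\cap R$. It has at most one other vertex, and has one only if $x$ is occupied in $F$.

Otherwise $x$ is occupied in $F$ by some $y\in R'$. Let $x'$ be the sink with $y\in F'(x')$. Every vertex of $\Phi(x)\setminus R$ reaches $y$ along $F'$, so
$$\Phi(x)\subseteq(F(x)\cap R)\cup(F'(x')\setminus R).$$
This gives statement 3. It also shows that the part of $\Phi(x)$ outside $R\cup R'$ lies in $F'(x')\setminus R'$, which has at most one vertex. ∎

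Call basins $(R,\Phi_1),\dots,(R,\Phi_m)$ on a common set $R$ *separated* if no sink is occupied in more than one of them.

**Lemma 6 (peeling lemma).** *Let $\emptyset\ne X_0\subseteq X$, and suppose that $d(V)\le\theta|X_0|$.*

**(a)** *For every $m\ge2$, there are separated basins $(R,\Phi_1),\dots,(R,\Phi_m)$ with $R\cap X\subseteq X_0$, and a map $\kappa:R\to\{1,\dots,m\}$, with the following property. For $x\in R\cap X$, put*
$$D_x=\{v\in R:\ v\in\Phi_{\kappa(v)}(x)\}.$$
*Then either $d(D_x)\le\theta$, or $x$ is occupied in none of the basins and $d(D_x\setminus\{v\})\le\theta$ for one "exceptional" vertex $v\in D_x$.*

**(b)** *There are separated basins $(R,\Phi_1),(R,\Phi_2)$ with $R\cap X\subseteq X_0$, such that $d(\Phi_1(x)\cap R)\le4\theta$ for every $x\in R\cap X$.*

**Proof.** Take $m$ disjoint copies of $G-(X\setminus X_0)$, with $m=2$ in part (b). Identify the $m$ copies of each sink in $X_0$. Write $v^i$ for the $i$th copy of $v$, so that $x^i=x$ for $x\in X_0$. Define a weighted digraph $H$ with sink set $X_0$ as follows.

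- For (a), give all these vertices weight zero. For each vertex $v$ of $G-(X\setminus X_0)$, add a vertex $s_v$ of weight $d(v)$, with arcs to $v^1,\dots,v^m$.
- For (b), add nothing, and give $v^i$ weight $d(v)$.

The total weight is at most $\theta|X_0|$ in (a) and at most $2\theta|X_0|$ in (b). Apply Lemma 4 to $H$, with threshold $\theta$ or $2\theta$ respectively. Let $(R^*,F^*)$ be the resulting basin, and put
$$S=R^*\cap X_0,\qquad R_i=\{v:\ v^i\in R^*\}.$$

Arcs leaving a vertex of copy $i$ stay in copy $i$. Hence $y\in\partial R_i$ in $G$ if and only if $y^i\in\partial R^*$ in $H$. Restricting $F^*$ to copy $i$ therefore gives a basin $(R_i,F_i)$ of $G$ with $R_i\cap X=S$.

Each tree $F^*(x)$ contains at most one boundary vertex *over all copies together*. So no sink is occupied in two of $F_1,\dots,F_m$.

Let $R=R_1\cup\dots\cup R_m$. For each $i$, start with $(R_i,F_i)$ and merge the other basins into it one at a time by Lemma 5, always taking the current basin as $(R,F)$. This yields a basin $(R,\Phi_i)$ that agrees with $F_i$ on $R_i$. Every sink occupied in $\Phi_i$ is occupied in $F_i$, so these basins are separated.

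*Part (a).* Let $v\in R$. Then $s_v$ has an arc into $R^*$, so $s_v\in R^*\cup\partial R^*$. Its $F^*$-arc goes to some $v^i$ with $v\in R_i$. Put $\kappa(v)=i$, choosing any $i$ if $v$ is a sink. Then $v\in D_x$ if and only if $s_v\in F^*(x)$.

The vertices $s_v$ in $F^*(x)\cap R^*$ have total weight at most $\theta$. At most one further $s_v$ lies in $F^*(x)$. If there is one, it is the unique boundary vertex of $F^*(x)$. In that case $x$ is occupied in no $F_i$, and hence in no $\Phi_i$.

*Part (b).* We have $d(F_i(x)\cap R_i)\le2\theta$ for $i=1,2$ and all $x\in S$. Statement 3 of Lemma 5 gives the bound $4\theta$. ∎

## 4. The induction

When we remove a region, we partition the colours into classes and send class $i$ along $\Phi_i$. Colours in the same class stay together, so the next region they enter should use a different partition. To enforce this, we label each sink with a *type*, which records the partition used immediately downstream of it.

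Fix bounds $\Lambda$ and $\delta$ for $\lambda$ and $d_{\max}$. Each theorem will specify $r$ colours and $h\ge2$ types. For each type $t$, it will also specify:

- a partition $C_{t,1},\dots,C_{t,m}$ of the colours, called the *classes of $t$*;
- a set of load vectors in $\mathbb R_{\ge0}^r$ that are *allowed for $t$*.

In each case we prove the following statement.

> **(★)** For every network with $\lambda\le\Lambda$ and $d_{\max}\le\delta$, and every assignment of types to its sinks, there is an $r$-routing in which the load vector $(\ell_c(x))_c$ of each sink $x$ is allowed for its type.

The proof is by induction on $|V|$, and the empty network is trivial. All steps but the last are common to the three theorems.

**Step 1: choose a region.** Let $\tau$ be a type held by the fewest sinks, possibly by none. Let $X_0$ be the set of sinks whose type is not $\tau$. Then $|X_0|\ge\frac{h-1}{h}|X|>0$. By (1),
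$$d(V)\le\theta|X_0|,\qquad\text{where }\ \theta=\frac{h}{h-1}\Lambda.$$

Apply one part of Lemma 6, and put $S=R\cap X$. If part (b) is used, set $\kappa\equiv1$ and $D_x=\Phi_1(x)\cap R$. In either case the sets $D_x$, for $x\in S$, partition $R$.

**Step 2: route the rest.** Form $G'$ by deleting $R$ and all arcs leaving $\partial R$. Keep the demands of the remaining vertices, and take as sinks
$$X'=(X\setminus S)\cup\partial R.$$
The old sinks keep their types. The vertices of $\partial R$ receive type $\tau$.

Every path in $G$ from $V\setminus R$ to $X$ meets $X'$, and does so before visiting any vertex of $R$. Truncate each such path at its first vertex in $X'$. This shows that $G'$ is a network and that it has a fractional flow of congestion at most $\Lambda$. Since $R\ne\emptyset$, induction gives a routing of $G'$ with allowed load vectors $\ell'$.

**Step 3: extend the forests.** For each colour $c\in C_{\tau,i}$, add the arcs of $\Phi_i$ to the forest of colour $c$. The result is a forest of $G$. The loads at $X\setminus S$ do not change.

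Call the load that a sink $x\in S$ receives from $V\setminus R$ its *inherited load*. Because the basins are separated, there are only two possibilities.

- The sink $x$ is occupied in no basin. It inherits nothing.
- The sink $x$ is occupied in exactly one $\Phi_i$, by a vertex $z$. It inherits $\ell'_c(z)$ in each colour $c\in C_{\tau,i}$, and nothing in the other colours.

We will give each $v\in R$ a colour from $C_{\tau,\kappa(v)}$, which we call the *prescribed class* of $v$. Whichever such colours we choose, the demands of $R$ that arrive at $x$ are exactly those of $D_x$. We can therefore treat the sinks of $S$ independently.

If $D_x$ has an exceptional vertex, then $x$ inherits nothing. Give that vertex any colour of its prescribed class, remove it from $D_x$, and count its demand as inherited.

**Step 4: the local task.** It remains to solve the following problem for each $x\in S$.

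> The sink $x$ has a type $t\ne\tau$. Its inherited load is supported on one class of $\tau$. This load is zero, or a single demand, or the restriction to that class of a vector allowed for $\tau$. Colour the vertices of $D_x$ within their prescribed classes so that the resulting load vector is allowed for $t$.

With Lemma 6(a), we have $d(D_x)\le\theta$. With Lemma 6(b), we have $d(D_x)\le4\theta$, and there are no exceptional vertices.

## 5. Proofs of the theorems

In each proof, solving the local task establishes (★). The theorem then follows by assigning arbitrary types to the original sinks. We begin with the simplest case.

### Proof of Theorem 2

Let $\Lambda$ and $\delta$ be the values of $\lambda$ and $d_{\max}$ in the original network. Both the colours and the types are $1,2,3$. The classes of type $t$ are
$$C_{t,1}=\{1,2,3\}\setminus\{t\},\qquad C_{t,2}=\{t\}.$$
A vector is allowed for $t$ if all its entries are at most $6\Lambda$ and at least one colour of $C_{t,1}$ has load zero.

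Use Lemma 6(b). Here $\theta=\frac32\Lambda$, so $d(D_x)\le6\Lambda$.

Let $s$ be the colour different from $t$ and $\tau$. The prescribed class of every vertex of $D_x$ is $\{t,s\}$. We must leave one of the colours $\tau,s$ with load zero.

- If $x$ is occupied in $\Phi_1$, it inherits nothing in colour $\tau$. The occupying vertex has type $\tau$, so $x$ also inherits nothing in at least one of $t,s$. Give that colour to all of $D_x$. Colour $\tau$ keeps load zero.
- Otherwise $x$ inherits nothing in colours $t$ and $s$. Give colour $t$ to all of $D_x$. Colour $s$ keeps load zero.

In both cases $D_x$ receives a colour with no inherited load, so every load is at most $6\Lambda$. ∎

### Proof of Theorem 1

Take $\Lambda=L$ and $\delta=1$. Divide the $12L-2$ colours into a set $P_0$ of size $3L$, three sets $P_1,P_2,P_3$ of size $3L-1$, and one further colour.

There are three types. The two classes of type $t$ are $P_0\cup P_t$ and its complement. Each class has $6L-1$ colours, and
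$$\text{two classes of different types share either $3L-1$ or $3L$ colours.} \tag{3}$$
A vector is allowed for $t$ if all its entries are at most $1$ and each class of $t$ contains at most $3L$ colours of positive load.

Use Lemma 6(a) with $m=2$, so that $d(D_x)\le\theta=3L/2$. Name the classes of $\tau$ as $A$ and $B$, with the inherited load supported on $A$. This load uses at most $3L$ colours and is at most $1$ in each.

Pack the demands of $D_x$ with prescribed class $A$ into the minimum number $a$ of bins of capacity one. Define $b$ in the same way for $B$.

In a minimum packing, any two bins together hold more than $1$. Hence a minimum packing with $n\ge2$ bins holds more than $n/2$. This gives $a,b\le3L-1$. If $a,b\ge2$, it also gives $a+b<3L$, and otherwise $a+b\le1+(3L-1)$. Thus
$$a\le3L-1,\qquad b\le3L-1,\qquad a+b\le3L.$$

Give the $a$ bins distinct colours of $A$ that carry no inherited load. This is possible because $|A|=6L-1\ge3L+a$. By (3), at most $3L$ colours are now in use in each class of $t$.

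In total, at most $3L+a\le6L-b$ colours are in use. So we can write $b=b_1+b_2$ with integers $b_i\ge0$, such that using $b_i$ more colours of $C_{t,i}$ keeps its count at most $3L$. By (3), the unused class $B$ contains at least $3L-1\ge b$ colours of each $C_{t,i}$. Choose $b_i$ of them for $i=1,2$, and give them to the $b$ remaining bins.

The resulting vector is allowed for $t$. The first statement of the theorem is the case $L=1$, since $d_{\max}\le\lambda$. ∎

### Proof of Theorem 3

We use the standard bound for greedy scheduling. Suppose items of size at most $\delta$ are added one at a time to the currently lightest of $q$ bins. The bins may have initial contents. If the final total is at most $W$, then every bin that receives an item ends with at most
$$\frac Wq+\Bigl(1-\frac1q\Bigr)\delta. \tag{4}$$
Indeed, just before receiving its last item, of size $s$, the bin held at most $(W-s)/q$.

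Let $\Lambda$ and $\delta$ be the values of $\lambda$ and $d_{\max}$ in the original network. The colours are the $q^2$ points of the affine plane over $\mathbb F_q$. The types are its $q+1$ directions. The classes of a type are the $q$ lines in that direction. Two lines of different directions meet in exactly one point.

Use Lemma 6(a) with $m=q$, so that $\theta=\frac{q+1}{q}\Lambda$. Put
$$\gamma=\frac\theta q+\Bigl(1-\frac1q\Bigr)\delta,\qquad \beta=\frac{q+1}{q-1}\gamma,\qquad \rho=\frac{2q}{q-1}\gamma.$$
These numbers satisfy
$$\rho=\beta+\gamma,\qquad \beta=\frac\rho q+\gamma,\qquad \delta\le\beta\le\rho.$$

A vector is allowed for $t$ if:

1. every colour has load at most $\beta$;
2. every line of direction $t$ has total load at most $\rho$;
3. the total load is at most $\theta+\rho$.

The inherited load is supported on one line $A$ of direction $\tau$. It is at most $\beta$ in each colour and at most $\rho$ in total. Since $d(D_x)\le\theta$, condition 3 holds however we colour $D_x$.

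First take the vertices of $D_x$ whose prescribed class is $A$. Distribute them greedily among the $q$ colours of $A$, on top of the inherited load. By (4), each of these colours ends with load at most $\max\{\beta,\ \rho/q+\gamma\}=\beta$.

Distribute the other vertices of $D_x$ greedily among $q$ initially empty bins, one for each line of direction $t$. By (4), each bin receives at most $\gamma$. If a vertex with prescribed class $B$ is placed in the bin of the line $M$, give it the unique colour in $B\cap M$.

Every colour outside $A$ now has load at most $\gamma\le\beta$, so condition 1 holds. A line of direction $t$ has load at most $\beta$ at its one point in $A$, and at most $\gamma$ on its other points together. So condition 2 holds.

This solves the local task. Finally,
$$\theta+\rho=\frac{q+1}{q-1}\,\theta+2\delta=\frac{(q+1)^2}{q(q-1)}\,\Lambda+2\delta,$$
which is the claimed bound. ∎

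## 6. Limits and open questions

**The number of forests in Theorem 3 must grow as $\varepsilon\to0$.** Take a vertex $u$ with arcs to $2r$ sinks. Attach to $u$ leaves of tiny demand with total demand $1$. Attach to each sink leaves of tiny demand with total demand $1-\frac1{2r}$. Then $\lambda=1$. An $r$-routing uses at most $r$ arcs out of $u$, so some sink receives at least $1+\frac1{2r}$. The number of forests needed for a factor $1+\varepsilon$ therefore lies between $\Omega(\varepsilon^{-1})$ and $O(\varepsilon^{-2})$.

**The benchmark must count the load of every vertex.** Suppose an agent has $N$ followers and approves $N$ voters. Splitting votes gives every voter weight at most $3$, whereas any $r$-routing gives some voter weight at least $N/r$. So no bounded number of forests can compete with fractional flows that are constrained only at the sinks.

Three questions remain open.

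1. Do two forests suffice for congestion $O(\lambda)$? One does not [2], and three do.
2. What is the least constant that can replace ten in Theorem 1?
3. Can these routings be found in polynomial time? Every step other than Lemma 4 can be implemented efficiently, so an efficient algorithm for that lemma would suffice.
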